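\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rationally smooth $T$-varieties]{On the Isolated Singularities of Rationally Smooth $T$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an algebraic torus $T$ act faithfully on a normal complex affine variety $X$ with an attractive fixed point $x$. Results of Peterson, Carrell--Kuttler and others give conditions under which a rationally smooth fixed point is nonsingular. We ask what the singularity is when there is one. Suppose that $x$ is a rationally smooth isolated singular point and that $X$ has finitely many $T$-stable curves and surfaces. We prove that if $\dim T\geq 4$, then $X$ is a cyclic quotient either of affine space or of a hypersurface $x_1y_1+\dots+x_sy_s=u^m$. No relation between $\dim T$ and $\dim X$ is assumed, and the bound $4$ is sharp. The theorem holds under a weaker hypothesis on surfaces, which is satisfied by Schubert varieties of any Kac--Moody group whose diagram contains no $G_2$. It therefore identifies the generic singularities of these varieties which have trivial Kazhdan--Lusztig polynomial and on which the torus acts with rank at least four. We also find all normal, rationally smooth, isolated singularities of $T$-stable subvarieties of $G/B$, for $G$ semi-simple without $G_2$ factors.
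\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A complex variety is \emph{rationally smooth} if it is a rational homology manifold. For a Schubert variety, this is the property detected by Kazhdan--Lusztig polynomials, and Peterson showed that in types $ADE$ it is the same as smoothness. Carrell and Kuttler \cite{ck} extended his theorem to a class of torus stable subvarieties of flag varieties. They did so by examining the stable surfaces through a fixed point, and they traced the failure of the theorem in types $B$, $C$ and $F$ to a single surface, the cone $xy=u^2$.

There are now many ways to decide whether a fixed point is smooth or rationally smooth. We mention the criteria of Kumar \cite{ku1}, Brion \cite{bri} and Dyer \cite{dy2}, and the proof of the Lookup Conjecture by Gaetz and Gao \cite{gg}. The torsion in the link of a rationally smooth fixed point has been related to its equivariant multiplicity by Juteau and Williamson \cite{jw} and by Gui, Guo and Lin \cite{ggl}. These results do not say what a singular, rationally smooth fixed point actually is. The singularities themselves have been worked out for particular families of Schubert varieties (see \cite{bp,cor,man,mov}), by methods which depend on the ambient group. The aim of this paper is to show that a torus of dimension four is already enough to determine them, in every dimension and with no ambient group at all.

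To state the result, let $T$ be an algebraic torus and $X$ an irreducible affine $T$-variety over $\C$. A fixed point $x$ is \emph{attractive} if some one parameter subgroup of $T$ contracts $X$ to $x$. A \emph{$T$-curve} or \emph{$T$-surface} is an irreducible closed $T$-stable subvariety of dimension one or two. For $m\geq 2$, put
$$H_{s,m}=\{x_1y_1+\dots+x_sy_s=u^m\}\subset \C^{2s+1}.$$
This is a rationally smooth isolated singularity of dimension $2s$, on which a torus of dimension $s+1$ acts diagonally. We will use the following condition on fixed point sets.

\begin{itemize}
\item[(Q)] For each subtorus $S$ of codimension two, the normalization of $X^S$ has at worst quotient singularities.
\end{itemize}

\begin{theorem}\label{main}
Let $X$ be a normal affine variety of dimension $n$ with a faithful action of $T$, an attractive fixed point $x$ and finitely many $T$-curves. Assume that $X$ is rationally smooth, that $X\setminus\{x\}$ is nonsingular and that {\rm (Q)} holds. If $\dim T\geq 4$, then $\Gamma=\pi_1(X\setminus\{x\})$ is a finite cyclic group, and
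$$X\cong \C^n/\Gamma \qquad\text{or}\qquad X\cong H_{s,m}/\Gamma\quad (n=2s).$$
In either case, $\Gamma$ and a finite cover of $T$ act diagonally.
\end{theorem}

If $X$ has only finitely many $T$-surfaces, then each $X^S$ in (Q) is a point, a curve or a surface with a dense orbit (see Proposition \ref{brion}), so (Q) is automatic. We therefore have

\begin{corollary}\label{gkm}
Let $X$ be a normal affine variety with a faithful action of a torus $T$ of dimension at least four, having finitely many $T$-curves and $T$-surfaces. Suppose $X$ is rationally smooth and is nonsingular outside an attractive fixed point. Then $X$ is a cyclic quotient of $\C^n$ or of some $H_{s,m}$. If $n=\dim X$ is odd, or if $\dim T>n/2+1$, only the first case occurs.
\end{corollary}

The statement is false when $\dim T=3$, and (Q) cannot be omitted from Theorem \ref{main}. Examples are given in \S \ref{last}.

We next describe the consequences for flag varieties. Let $G$ be a Kac--Moody group with Cartan matrix $(a_{ij})$, opposite Borel subgroups $B$ and $B^-$, and Weyl group $W$. For $x<w$ in $W$, the Schubert variety $X(w)\subset G/B$ is, near $x$, the product of an affine space and the slice $N(x,w)=X(w)\cap B^-x$. When $x$ is maximal among the singular fixed points, this slice is called a \emph{generic singularity} of $X(w)$. We write $r_\beta$ for the reflection in a real root $\beta$.

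\begin{theorem}\label{km}
Assume $a_{ij}a_{ji}\neq 3$ for all $i,j$. Let $N(x,w)$ be a generic singularity with $P_{x,w}=1$, and suppose the roots $\beta$ with $x<r_\beta x\leq w$ span a space of dimension at least four. Then $N(x,w)$ is a cyclic quotient of $\C^n$ or of some $H_{s,m}$.
\end{theorem}

In finite type, no hypothesis on the span is needed, and the variety need not be a Schubert variety.

\begin{theorem}\label{fin}
Let $G$ be semi-simple without $G_2$ factors, and let $X\subset G/B$ be an irreducible closed subvariety stable under a maximal torus. Suppose $x$ is an isolated singular point at which $X$ is normal and rationally smooth. Then a neighborhood of $x$ is isomorphic to $\C^n/\{\pm1\}$ or to the quadric cone $H_{s,2}$.
\end{theorem}

The paper is organized as follows. After the preliminaries of \S \ref{prelim}, we attach in \S \ref{orders} a positive integer $d_{ij}$ to each pair of $T$-curves. The weights of the $T$-curves form a configuration of points in a real affine space, and we show that $d_{ij}$ is determined by the number of points lying below a hyperplane through the pair. In \S \ref{config}, an elementary lemma on convex hulls shows that when $\dim T\geq4$, the $d_{ij}$ are all equal, except possibly along a perfect matching. In \S \ref{cover} we pass to the universal cover and prove that it is Cohen--Macaulay. In \S \ref{coord} we construct coordinates on it and find its equation. Theorems \ref{km} and \ref{fin} are proved in \S \ref{flags}, and the last section discusses what remains open.

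Several ideas come from elsewhere. Reduction to the fixed points of subtori of codimension two is the method of \cite{ck} and \cite{dy2}. Lemma \ref{balance} is the usual compatibility of weights along an edge of a moment graph \cite{gz}. Sweeping a configuration in all directions is the idea behind the allowable sequences of \cite{gp}, and cutting down by successive sections, as in \S \ref{coord}, goes back to Kobayashi and Ochiai \cite{ko}. Our question is also a local, weighted relative of Tolman's question \cite{to} on Hamiltonian manifolds with minimal Betti numbers.

\section{Preliminaries on Attractive Fixed Points}\label{prelim}

Let $X(T)$ and $Y(T)$ be the groups of characters and one parameter subgroups of $T$. Throughout, $X$ is an irreducible affine $T$-variety with an attractive fixed point $x$, and $X^*=X\setminus\{x\}$. We embed $X$ in a $T$-module $V$ with $x=0$, and fix $\zeta\in Y(T)$ which is positive on all weights of $V$. A function $f$ has \emph{weight} $\chi$ if $f(tz)=\chi(t)f(z)$, and we then call $\langle\chi,\zeta\rangle$ its \emph{degree}. Nonconstant regular eigenfunctions have positive degree. Fixed point sets carry their reduced structure.

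If $C$ is a $T$-curve, $C^o$ denotes its open orbit. The \emph{weight} of $C$ is the character of positive degree whose kernel is the isotropy group of $C^o$. The following is well known (see \cite[\S 2]{ck} or \cite{bri}).

\begin{lemma}\label{finite}
Let $Z\subset X$ be a nonempty closed $T$-stable subset containing exactly $m$ $T$-curves. For each of them, choose a nonconstant eigenfunction which is not identically zero on it. The resulting map $Z\to\C^m$ is finite. In particular, $\dim Z\leq m$.
\end{lemma}

Thus, if there are finitely many $T$-curves, the span of their weights has the same dimension as the image of $T$ in $\mathrm{Aut}(X)$. We call this number the \emph{rank} of $X$. The next result is the case of Brion's theorems \cite[\S 1]{bri} that we need.

\begin{proposition}\label{brion}
Suppose $X$ has finitely many $T$-curves.
\begin{itemize}
\item[\rm (1)] If $X$ is rationally smooth, then for every subtorus $S$, the set $X^S$ is irreducible, and its dimension is the number of $T$-curves it contains. In particular, the weights of distinct $T$-curves are not proportional.
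\item[\rm (2)] If $X^*$ is rationally smooth and there are exactly $\dim X$ $T$-curves, with pairwise non-proportional weights, then $X$ is rationally smooth.
\end{itemize}
\end{proposition}

We will often pass to covers.

\begin{lemma}\label{lift}
Suppose $X$ is normal, and let $\tilde X\to X$ be the normalization of $X$ in a connected \'etale Galois cover of $X^*$ with finite group $\Gamma$. After replacing $T$ by a finite cover, its action lifts to $\tilde X$ and commutes with $\Gamma$. There is just one point over $x$, and it is attractive.
\end{lemma}

\begin{proof}
Composing the action with $t\mapsto t^{|\Gamma|}$ makes the monodromy along the orbits trivial, so the action lifts. It commutes with $\Gamma$ because $T$ is connected. The graded domain $\C[\tilde X]$ is finite over $\C[X]$. Hence it has no elements of negative degree, and its elements of degree zero are constants.
\end{proof}

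The weights of a finite cover of $T$ will be viewed as elements of $X(T)\otimes\Q$.

\section{The Order of a Pair of $T$-curves}\label{orders}

From here to the end of \S \ref{coord}, we assume that $X$ is normal and rationally smooth of dimension $n\geq 2$, that $X^*$ is nonsingular, that there are finitely many $T$-curves, and that (Q) holds. There is no restriction on the rank unless one is stated. By Proposition \ref{brion}, there are $n$ $T$-curves $C_1,\dots,C_n$. Let $\chi_i$ be the weight of $C_i$, and let $T_i$ be the identity component of $\ker\chi_i$. The points
$$p_i=\chi_i/\langle\chi_i,\zeta\rangle\in X(T)\otimes\R$$
are distinct. They form a set $P$ whose affine span has dimension one less than the rank. Every affine function on this span is given by an element of $Y(T)\otimes\R$.

For $i\neq j$, let $S_{ij}$ be the identity component of $\ker\chi_i\cap\ker\chi_j$, and let $X_{ij}$ be its fixed point set. The $T$-curves in $X_{ij}$ correspond to the points of $P$ on the line $p_ip_j$. The variety $X_{ij}^*=X_{ij}\setminus\{x\}$ is nonsingular and connected. Define the \emph{order} of the pair $i,j$ to be
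$$d_{ij}=|\pi_1(X_{ij}^*)|.$$
It depends only on the line $p_ip_j$, so we also speak of the order of that line.

\begin{lemma}\label{flat}
Let $i\neq j$ and $d=d_{ij}$.
\begin{itemize}
\item[\rm (1)] The normalization of $X_{ij}$ is the quotient of an affine space by a cyclic group of order $d$, acting diagonally and freely outside the origin. The coordinates $y_l$ on this space are indexed by the $p_l$ on the line $p_ip_j$, and $y_l$ has weight $\chi_l/d$.
\item[\rm (2)] The map $\pi_1(C_i^o)\to\pi_1(X_{ij}^*)$ is onto.
\item[\rm (3)] For $z\in C_i^o$, the weights of $T_i$ on $T_z(X)/T_z(C_i)$ are the restrictions of the $\chi_l/d_{il}$, $l\neq i$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\zeta$ contracts $X_{ij}$, the group $\pi_1(X_{ij}^*)$ is the local fundamental group of the normalization. By (Q) and \cite{pr}, it is finite, and the corresponding cover is nonsingular. By Lemma \ref{lift}, this cover has an attractive fixed point, so it is a module for the product of the torus and the covering group. It has finitely many $T$-curves, so its weights are pairwise non-proportional. Therefore the covering group is diagonal. It acts freely on each punctured axis, so it is cyclic, and each punctured axis is a connected cover of degree $d$ of some $C_l^o$. This proves (1) and (2).

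By (1), each line through $p_i$ contributes the weights stated in (3). Different lines contribute non-proportional weights of $T_i$. Altogether we obtain $n-1$ weights, which is all of them.
\end{proof}

\begin{lemma}\label{balance}
Let $i\neq j$, and let $l$ run over the indices with $p_l$ not on the line $p_ip_j$. Then the multisets $\{\chi_l/d_{il}\}$ and $\{\chi_l/d_{jl}\}$ have the same restriction to $S_{ij}$. Hence, for any affine function $\eta$ vanishing at $p_i$ and $p_j$,
\begin{equation}\label{eqbal}
\prod_{\eta(p_l)<0}d_{il}=\prod_{\eta(p_l)<0}d_{jl}.
\end{equation}
Moreover, $\prod_{l\neq i}d_{il}$ is independent of $i$.
\end{lemma}

\begin{proof}
The $S_{ij}$-module $T_z(X)$ is the same for all $z$ in the connected set $X_{ij}^*$, and this gives the first statement. Now view $\eta$ as an element of $Y(S_{ij})\otimes\R$, and multiply together the negative values it takes on either multiset. This gives (\ref{eqbal}). For the last statement, choose $\eta$ vanishing at no point of $P$ off the line, and apply (\ref{eqbal}) to $\eta$ and $-\eta$.
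\end{proof}

The point of the next result is that the orders depend only on a count.

\begin{proposition}\label{levels}
There are positive numbers $c_1,\dots,c_{n-1}$ with the following property. Let $\eta$ be an affine function whose zeros in $P$ are $m\geq2$ collinear points, and which is negative at exactly $b$ points of $P$. If $d$ is the order of the line through the zeros, then
$$c_{b+1}=\dots=c_{b+m-1}=d.$$
In particular, each $d_{ij}$ is one of the $c_k$. If $p_i,p_j$ are the first two points in the order given by an affine function which is injective on $P$, then $d_{ij}=c_1$.
\end{proposition}

\begin{proof}
Call an affine function $\theta$ \emph{generic} if it is injective on $P$. If $p_i$ is the $k$-th point in the order given by such a $\theta$, put
$$D_k(\theta)=\prod_{\theta(p_l)<\theta(p_i)}d_{il}.$$
Let $\eta$ be as in the statement, and let $\theta$ be generic and close to $\eta$. The zeros of $\eta$ then occupy the positions $b+1,\dots,b+m$, and
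\begin{equation}\label{eqD}
D_{b+t}(\theta)=d^{\,t-1}\rho\qquad(1\leq t\leq m),
\end{equation}
where $\rho$ is the common value of the products in (\ref{eqbal}). The right hand side does not involve $\theta$.

The generic functions form the complement of a finite set of hyperplanes. If a function lies on only one of these, each of its level sets in $P$ is a single point or a collinear set. So by (\ref{eqD}), no $D_k$ changes when we cross a hyperplane at such a function. Hence $D_k$ is independent of $\theta$, and we may take $c_k=D_{k+1}/D_k$.
\end{proof}

\section{A Lemma on Colored Configurations}\label{config}

Let $Q$ be a finite subset of a real affine space. Suppose each of its points is colored red or blue and is given a positive integer mass. An affine function which is injective on $Q$ determines a \emph{word}: list the points in increasing order, and write the color of each as many times as its mass.

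\begin{lemma}\label{color}
Suppose $Q$ is not contained in a line. If all these words are the same and begin with a red letter, then $Q$ has at most one blue point.
\end{lemma}

\begin{proof}
After a general projection, we may assume $Q$ lies in a plane. Suppose $v_1,v_2$ are distinct blue points. Let $K$ be the convex hull of the blue points and let $R=Q\setminus K$. Every vertex of the convex hull of $Q$ comes first in some order, so it is red and belongs to $R$. Thus $R$ is not contained in a line. Let $k$ be the number of red letters preceding the first blue letter of the word. Call a line \emph{general} if it is not parallel to any line joining two points of $Q$. We need two observations.

\begin{itemize}
\item[(a)] The open half plane beyond a general supporting line of $K$ has mass $k$. Indeed, it contains exactly the points preceding the first blue point in the corresponding order.
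\item[(b)] The word read along any line $L$ is a palindrome. To see this, take $\eta$ with zero set $L$ and $\theta$ injective on $Q$. For small $\epsilon$, the functions $\eta\pm\epsilon\theta$ place the letters of $L$ in the same block of positions, but in opposite orders.
\end{itemize}

Choose a general supporting line of $K$. It meets $Q$ in a single blue point $v$. Let $H$ be the open half plane beyond it, and let $L$ be any other line through $v$. Reading $L$ from the side of $H$, the first blue point is $v$. The points of $R$ on $L\setminus H$ come after the segment $L\cap K$, hence after the last blue point. By (b), their total mass is at most the mass of $Q\cap L\cap H$. Summing over $L$ and using (a), we find that $R$ has mass at most $2k$.

On the other hand, choose $q\in R$ off the line $v_1v_2$, and a general line through $q$ which passes between $v_1$ and $v_2$. There are two supporting lines of $K$ parallel to it. The open half planes beyond them are disjoint, each contains a subset of $R$ of mass $k$, and neither contains $q$. So $R$ has mass greater than $2k$, a contradiction.
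\end{proof}

Say that $i$ and $j$ are \emph{partners}, and that the line $p_ip_j$ is \emph{special}, if $d_{ij}\neq c_1$. We call $X$ \emph{uniform} if there are no special lines. We call $X$ \emph{paired} if each index $i$ has exactly one partner, denoted $\bar\imath$, and all special lines have the same order. In that case $n$ is even, and each special line contains just two points of $P$.

\begin{proposition}\label{dich}
If the rank of $X$ is at least four, then $X$ is uniform or paired.
\end{proposition}

\begin{proof}
Let $p_a$ be a vertex of the convex hull of $P$. Project the other points from $p_a$ to a hyperplane separating them from $p_a$. The image $Q$ is not contained in a line, since $P$ spans a space of dimension at least three. Let the mass of $q\in Q$ be the number of points projecting to it, and color $q$ blue if the line $p_aq$ is special, and red otherwise.

Let $\theta$ be an affine function on the hyperplane which is injective on $Q$. For $q\in Q$, extend $\theta-\theta(q)$ to an affine function vanishing at $p_a$, and apply Proposition \ref{levels} to it. We see that if $q$ supplies the $k$-th letter of the word, then the line $p_aq$ has order $c_k$. So the $k$-th letter is red exactly when $c_k=c_1$, whatever $\theta$ and $a$ are. Thus Lemma \ref{color} applies.

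Suppose $X$ is not uniform, so that some $c_k\neq c_1$. Then every vertex of the convex hull lies on exactly one special line. Moreover, the $c_k$ different from $c_1$ are all equal, so all special lines have the same order. Equation (\ref{eqbal}) now says that if $\eta$ vanishes at $p_i$ and $p_j$, then $i$ and $j$ have equally many partners in the half space $\eta<0$.

Suppose a special line $L$ contains a point $p_i$ between two other points of $P$. Choose a vertex $p_j$ off $L$, and an $\eta$ vanishing at $p_i$ and $p_j$ but not on all of $L$. Then $i$ has partners on both sides of $\eta=0$. The partners of $j$ lie on one ray from $p_j$, hence on at most one side. This contradiction shows that a special line has only two points. So a vertex has exactly one partner, and by the last statement of Lemma \ref{balance}, so does every index.
\end{proof}

\begin{lemma}\label{delta}
If $X$ is paired, then $\delta=\chi_i+\chi_{\bar\imath}$ is independent of $i$.
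\end{lemma}

\begin{proof}
Let $d$ be the order of the special lines, and let $j\neq i,\bar\imath$. The line $p_ip_j$ is not special, so it contains neither $p_{\bar\imath}$ nor $p_{\bar\jmath}$. Let $a$ and $b$ be the restrictions of $\chi_{\bar\imath}$ and $\chi_{\bar\jmath}$ to $S_{ij}$. They are nonzero. Cancelling common terms in Lemma \ref{balance} leaves
$$\{a/d,\ b/c_1\}=\{a/c_1,\ b/d\},$$
so $a=b$. This means that the lines $\Lambda_i=\chi_{\bar\imath}+\R\chi_i$ and $\Lambda_j=\chi_{\bar\jmath}+\R\chi_j$ meet. Also, $\Lambda_i$ meets $\Lambda_{\bar\imath}$ at $\chi_i+\chi_{\bar\imath}$. Lines which meet pairwise are coplanar or concurrent. Since $X$ is not uniform, $P$ is not collinear, so the directions of our lines span a space of dimension at least three. Hence the lines are concurrent.
\end{proof}

\section{The Universal Cover}\label{cover}

We begin with a decomposition of $X^*$ into cells. Choose $\xi\in Y(T)$ so that the \emph{slope} $\langle\chi,\xi\rangle/\langle\chi,\zeta\rangle$ takes different values on non-proportional weights of $V$. Number the $T$-curves so that the slopes $\sigma_k$ of the $\chi_k$ increase. Let $\lambda_k\in Y(T_k)$ be a positive multiple of $\xi-\sigma_k\zeta$, and put
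$$W_k=\{z\in X^*\mid \lim_{t\to0}\lambda_k(t)z\in C_k^o\}.$$
For $z\in X^*$, the sum of the nonzero components of $z$ of least slope is a limit of points of $Tz$, and it has a one dimensional orbit. It follows that $W_k$ consists of the points whose least slope is $\sigma_k$, and that the $W_k$ partition $X^*$. The sets
$$Z_k=W_k\cup\dots\cup W_n\cup\{x\}$$
are closed. By Lemma \ref{flat}, $\lambda_k$ has $n-k$ positive weights along $C_k^o$. So by the theorem of Bia\l ynicki-Birula \cite{bb}, the limit map $W_k\to C_k^o$ is a locally trivial bundle of affine spaces, and $\dim W_k=n-k+1$. Let $g_k$ be the pull back to $W_k$ of a nonzero function of weight $\chi_k$ on $C_k^o$.

\begin{lemma}\label{extend}
Suppose $k<n$ and $Z_k$ is irreducible and normal. Then $g_k$ is regular on $Z_k$, and its divisor is a positive multiple of $\overline{W}_{k+1}$.
\end{lemma}

\begin{proof}
The function $g_k$ is a unit on the open set $W_k$, and $\overline{W}_{k+1}$ is the only divisor in the complement. If $g_k$ did not vanish along it, then $1/g_k$ would be a regular function of negative degree.
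\end{proof}

\begin{proposition}\label{pione}
The group $\Gamma=\pi_1(X^*)$ is finite and cyclic. The normalization $\tilde X$ of $X$ in the universal cover of $X^*$ satisfies the assumptions of \S \ref{orders}. It has the same configuration $P$, and its orders are the $d_{ij}/|\Gamma|$.
\end{proposition}

\begin{proof}
Since $W_1$ is open and dense in the nonsingular variety $X^*$, the group $\pi_1(C_1^o)=\pi_1(W_1)=\Z$ maps onto $\Gamma$. This map factors through the finite group $\pi_1(X_{1j}^*)$ for every $j\neq1$. By Lemma \ref{flat}(2), every $\pi_1(C_j^o)$, and hence every $\pi_1(X_{ij}^*)$, maps onto $\Gamma$. So the inverse images of the $C_j^o$ and the $X_{ij}^*$ are connected. Thus $\tilde X$ has exactly $n$ $T$-curves, with weights $\chi_j/|\Gamma|$, and it is rationally smooth by Proposition \ref{brion}(2). The remaining statements follow from Lemma \ref{flat}(1).
\end{proof}

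\begin{proposition}\label{cm}
If $X^*$ is simply connected, then $c_1=1$, and $X$ is factorial and Cohen--Macaulay.
\end{proposition}

\begin{proof}
By Lemma \ref{extend}, $g_1$ has divisor $e\overline{W}_2$ with $e\geq1$. Adjoining an $e$-th root of $g_1$ and normalizing gives an \'etale cover of $X^*$ of degree $e$. It is connected, since it is so over $C_1^o$. Hence $e=1$. As $W_1$ has trivial class group, $X$ is factorial.

Near $z\in C_2^o$, the function $g_1$ is a reduced equation of the nonsingular divisor $W_2$. So its differential at $z$ is nonzero, and $\chi_1$ restricts to a weight of $T_2$ on $T_z(X)$. The only such weight which is negative on $\lambda_2$ is $\chi_1/d_{12}$. Therefore $c_1=d_{12}=1$.

Since $X$ is factorial, there is a nowhere vanishing $n$-form $\omega$ on $X^*$. The units on $X^*$ are constant, so $t^*\omega=\kappa(t)\omega$ for some character $\kappa$. On $T_i$, this character is the determinant of the action on $T_z(X)$, $z\in C_i^o$. By Lemma \ref{flat}(3),
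$$\langle\kappa,\xi-\sigma_1\zeta\rangle>0>\langle\kappa,\xi-\sigma_n\zeta\rangle,$$
and so $\langle\kappa,\zeta\rangle>0$. A punctured neighborhood of $x$ is covered by the translates $\zeta(2^{-j})A$, $j\geq0$, of a compact set $A\subset X^*$. The integrals of $|\omega|^2$ over these translates form a convergent geometric series. Thus $\omega$ is square integrable near $x$, so it extends to a regular form on any resolution. In other words, $X$ has canonical singularities. Such singularities are rational, hence Cohen--Macaulay \cite[Theorems 5.22 and 5.10]{kmo}.
\end{proof}

\section{Coordinates and Equations}\label{coord}

In this section, we recover $X$ from its orders. Until Theorem \ref{rec}, we assume that $X^*$ is simply connected and that $X$ is uniform or paired. By Proposition \ref{cm}, all the $d_{ij}$ equal $1$, except that in the paired case $d_{i\bar\imath}=m$ for some $m\geq2$.

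By a \emph{coordinate} for $C_j$ we mean a regular function $f_j$ on $X$, of weight exactly $\chi_j$, which is not identically zero on $C_j$. It necessarily vanishes on the other $T$-curves.

\begin{lemma}\label{indep}
Suppose coordinates $f_j$ are given for all $j$ in a set $J$. Let $i\notin J$, and in the paired case suppose also that $\bar\imath\notin J$. Then the differentials of the $f_j$ are linearly independent at each point of $C_i^o$.
\end{lemma}

\begin{proof}
At such a point, $\mathrm{d}f_j$ is zero or an eigenvector of $T_i$, with weight the restriction of $\chi_j$. Indices on different lines through $p_i$ give different weights. So we may assume that all the $p_j$, $j\in J$, lie on one line through $p_i$, and restrict to the corresponding $X_{ij}$. This line has order one. Hence the normalization of $X_{ij}$ is an affine space with coordinates $y_l$ of weights $\chi_l$. There, $f_j$ is a nonzero multiple of $y_j$ plus a polynomial in variables of smaller degree. Replacing the $y_j$ by the $f_j$ is thus a triangular change of coordinates, and the lemma follows.
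\end{proof}

\begin{proposition}\label{exist}
Every $T$-curve has a coordinate.
\end{proposition}

\begin{proof}
Use the numbering of \S \ref{cover}. Since $\xi$ can be replaced by $-\xi$, it is enough to treat $C_k$ for $k\leq(n+1)/2$. Suppose by induction that $f_1,\dots,f_{k-1}$ have been found, and let $Z$ be their zero scheme.

If $j<l$, then $f_j$ has negative weight for $\lambda_l$, so it vanishes on $W_l$. On the other hand, $f_j$ is $\lambda_j$-invariant, so it has no zeros on $W_j$. Therefore the support of $Z$ is $Z_k$, which has codimension $k-1$. By Proposition \ref{cm}, $Z$ is Cohen--Macaulay and equidimensional. It is irreducible, since only one of its cells has dimension $n-k+1$.

The singular locus of $Z$ is closed and $T$-stable. In the uniform case it contains no $T$-curve, by Lemma \ref{indep}, while $\dim Z\geq2$. In the paired case it can contain $C_i$ only if $\bar\imath<k$. By Lemma \ref{finite}, its dimension is then at most $k-1$, while $\dim Z\geq k+1$ because $n$ is even. In both cases $Z$ is nonsingular in codimension one. By Serre's criterion, it is reduced and normal. Now Lemma \ref{extend} shows that $g_k$ is regular on $Z$, and any eigenfunction on $X$ extending it is a coordinate for $C_k$.
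\end{proof}

We can now prove the following result, which holds in any rank. Together with Propositions \ref{dich} and \ref{pione}, it gives Theorem \ref{main}.

\begin{theorem}\label{rec}
Let $X$ be as in \S \ref{orders}, and let $\Gamma=\pi_1(X^*)$. Then $|\Gamma|=c_1$. If $X$ is uniform, then $X\cong\C^n/\Gamma$. If $X$ is paired, then $X\cong H_{n/2,m}/\Gamma$, where $m=d_{i\bar\imath}/c_1$. In both cases, $\Gamma$ and a finite cover of $T$ act diagonally.
\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{pione} and \ref{cm}. Replace $X$ by $\tilde X$, keeping track of the action of $\Gamma$. Since $\Gamma$ is cyclic and commutes with the torus, all eigenfunctions below can be chosen to be eigenfunctions of $\Gamma$ too.

Choose coordinates $f_1,\dots,f_n$. By Lemma \ref{finite}, the map $f=(f_1,\dots,f_n):X\to\C^n$ is finite. Since $X$ is Cohen--Macaulay, $\C[X]$ is a free module over $A=\C[f_1,\dots,f_n]$, with a basis of eigenfunctions. The inverse image of the $i$-th axis is the curve $C_i$. So the fibre $F_i$ over the $i$-th unit vector is supported at the unique point $z_i\in C_i^o$ where $f_i=1$.

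If $X$ is uniform, then $F_i$ is reduced by Lemma \ref{indep}. Hence $f$ has degree one and is an isomorphism.

Now suppose $X$ is paired. By Lemma \ref{indep}, the $f_j$ with $j\neq i,\bar\imath$ define a nonsingular surface near $z_i$. They vanish on the surface $X_{i\bar\imath}$, so the two surfaces agree there. In the notation of Lemma \ref{flat}, $f_i$ and $f_{\bar\imath}$ restrict to nonzero multiples of $y_i^m$ and $y_{\bar\imath}^m$. Therefore
$$\C[F_i]\cong\C[y]/(y^m),$$
where, by Lemma \ref{delta}, $T_i$ acts on $y$ with weight $\delta/m$.

Hence $\C[X]$ has rank $m$ over $A$. The weight of each basis element lies in $\R\delta+\R\chi_i$ for every $i$, so it lies in $\R\delta$. As $\delta$ is nontrivial on $T_i$, we may write the basis as $u_0,\dots,u_{m-1}$, where $u_l$ has weight $l\delta/m$. The function $u=u_1$ restricts on $F_i$ to a nonzero multiple of $y$. For $l<m$, comparing degrees gives
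$$u^l=a_lu_l+a_{l-1}u_{l-1}+\dots+a_0u_0,$$
where $a_h\in A$ has weight $(l-h)\delta/m$. Thus $a_l$ is a constant, and the other coefficients vanish on the $i$-th axis. Since $y^l\neq0$, we have $a_l\neq0$. So $1,u,\dots,u^{m-1}$ is also a basis. It follows that $(f,u)$ embeds $X$ in $\C^{n+1}$ as a hypersurface $\Phi(x_1,\dots,x_n,u)=0$, where $\Phi$ has weight $\delta$.

It remains to normalize $\Phi$. The curve $C_i$ is the $x_i$-axis. By Lemma \ref{flat}(3), $\chi_{\bar\imath}$ is not a weight of $T_i$ on $T_{z_i}(X)$, so this tangent space is the hyperplane $\mathrm{d}x_{\bar\imath}=0$. Hence $\partial\Phi/\partial x_{\bar\imath}$ is nonzero on the $x_i$-axis. It has weight $\chi_i$, so the monomial $x_ix_{\bar\imath}$ occurs in $\Phi$. After scaling the variables,
$$\Phi=\sum_{i<\bar\imath}x_ix_{\bar\imath}+cu^m+\Psi,$$
where $c\in\C$, and each term of $\Psi$ has ordinary degree at least three and is divisible by some $x_i$. If $x_ih$ is a term of $\Psi$ of least ordinary degree, the substitution $x_{\bar\imath}\mapsto x_{\bar\imath}-h$ removes it and introduces only terms of higher ordinary degree. This substitution is an equivariant automorphism. Only finitely many monomials have weight $\delta$, so after finitely many steps $\Psi=0$. At that point $c\neq0$, because the singularity is isolated. Thus $X\cong H_{n/2,m}$.
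\end{proof}

\section{Applications to Flag Varieties}\label{flags}

To verify (Q), we use the following form of a standard degree computation (compare \cite{bri}).

\begin{lemma}\label{degone}
Let $Y$ be an irreducible affine $T$-variety of dimension $m$ with an attractive fixed point. Suppose it has exactly $m$ $T$-curves, all nonsingular, with pairwise non-proportional weights $\chi_1,\dots,\chi_m$. Suppose $Y$ is nonsingular along $C_1^o$, and let $\nu_2,\dots,\nu_m$ be the weights of $T_1$ on the normal space. If $\nu_2\cdots\nu_m=\pm\chi_2\cdots\chi_m$ as polynomials on the Lie algebra of $T_1$, then $Y$ is nonsingular.
\end{lemma}

\begin{proof}
A nonsingular $T$-curve has a coordinate, so we get a finite map $f:Y\to\C^m$ as before. Its degree is the length $e$ of the fibre over the first unit vector. This fibre is the zero scheme of $f_2,\dots,f_m$ on $\{f_1=1\}$, and it is supported at a nonsingular point. Computing its $T_1$-equivariant class in two ways gives $e\,\nu_2\cdots\nu_m=\chi_2\cdots\chi_m$. So $e=1$, and $f$ is an isomorphism.
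\end{proof}

Let $\alpha$ be any root of $A_1\times A_1$ or $A_2$, or a short root of $B_2$. Then all roots other than $\pm\alpha$ are congruent up to sign modulo $\alpha$. Hence the product condition of Lemma \ref{degone} holds whenever $\chi_1=\alpha$ and the other $\chi_j$ and the $\nu_j$ all come from such roots.

\begin{proof}[Proof of Theorem \ref{fin}]
An isolated singular point is fixed by the maximal torus $T$. Replace $X$ by its intersection with the open $T$-stable cell centered at $x$. This cell is a $T$-module whose weights are distinct roots in an open half space, so the $T$-curves are root lines. By the preceding remark, $X_{ij}$ is nonsingular unless it is a surface and $\chi_i,\chi_j$ are long roots of a subsystem of type $B_2$. So (Q) holds. In the exceptional case $d_{ij}\leq2$, since $\chi_j/d_{ij}$ is congruent to a root modulo $\chi_i$. By Theorem \ref{rec}, it is enough to show that $X$ is uniform or paired.

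In rank at least four, this is Proposition \ref{dich}. So suppose the rank is at most three and some $d_{ij}=2$. By Lemma \ref{balance}, the pairs of order two form a regular graph on the indices. Thus every $\chi_i$ is a long root of a $B_2$ contained in the span of the weights, and the roots in this span form a system of type $B_2$, $C_3$ or $B_3$. In the first two cases $n\leq3$, so the graph is complete and $X$ is uniform. In $B_3$, a long root lies in only one $B_2$, so the graph is a perfect matching. A vertex of the convex hull of $P$ lies on two edges, both of order $c_1$. Hence $c_1=1$, and $X$ is paired.
\end{proof}

For the facts on Kac--Moody Schubert varieties used in the next proof, see \cite{ku2}. The slice $N(x,w)$ is normal and affine, with attractive fixed point $x$, and it is rationally smooth exactly when $P_{x,w}=1$. The $T$-curves of $X(w)$ through a fixed point $y$ are nonsingular, and they correspond to the positive real roots $\gamma$ with $r_\gamma y\leq w$. The weight at $y$ is $\gamma$ if $r_\gamma y<y$, and $-\gamma$ otherwise. Those of the second kind are the $T$-curves of $N(y,w)$. If $y$ is a nonsingular point, the weights of the $T$-curves are the weights of $T_y(X(w))$.

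\begin{proof}[Proof of Theorem \ref{km}]
Put $X=N(x,w)$. Then $X^*$ is nonsingular, so by Theorem \ref{main}, it suffices to show that $Y=X_{ij}$ is nonsingular whenever $\dim Y\geq3$. Let $\Pi$ be the plane spanned by $\chi_i$ and $\chi_j$. The real roots in $\Pi$ form a root system of rank two with dihedral Weyl group $W'$. If $v$ is the least element of $W'x$, then $g\mapsto gv$ identifies the directed Bruhat graph of $W'$ with that of the coset \cite{dy1}. Write $x=x'v$.

Each $T$-curve of $X$ leads to a nonsingular fixed point of $X(w)$. So the normal weights of $Y$ along it are restrictions of real roots in $\Pi$. If $W'$ is finite, it is conjugate into a finite parabolic subgroup, so it has type $A_2$ or $B_2$. In type $B_2$, at least one of the $T$-curves of $Y$ is short. Thus Lemma \ref{degone} applies.

Now suppose $W'$ is infinite. Let $I=\{g\in W'\mid gv\leq w\}$, and let $l$ be the greatest length occurring in this order ideal. Two elements of $W'$ are joined by an edge exactly when their lengths have different parity. At least three edges of $I$ go up from $x'$, so $x'$ has length at most $l-3$. Hence $X(w)$ is nonsingular at $gv$ for all $g\in I$ of length at least $l-2$. At the two ends of an edge joining such points, the tangent weights agree modulo the root of the edge. In particular, the number of weights in $\Pi$ is the same at both ends. If $I$ had two elements of length $l$, this number would be $l$ at each of them and $l+1$ at an element of length $l-1$. So $I$ has a unique element of length $l$.

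Write this element as $sty$, where $s=r_\alpha$ and $t=r_\beta$ are the simple reflections of $W'$ and $y$ has length $k=l-2\geq1$. Put $\gamma_1=\alpha$, $\gamma_2=s\beta$ and $\gamma_{h+2}=st\gamma_h$. The tangent weights in $\Pi$ are
$$\gamma_1,\dots,\gamma_k,\ -\beta,\ -\gamma_{k+1}\quad\text{at } yv,\qquad\quad \beta,\ t\gamma_1,\dots,t\gamma_k,\ -\alpha\quad\text{at } tyv.$$
Comparing them modulo $\beta$, we see that the coefficient of $\alpha$ in $\gamma_{k+1}$ is $1$. Let $a=-\langle\beta,\alpha^\vee\rangle$ and $b=-\langle\alpha,\beta^\vee\rangle$, so that $ab\geq4$. The coefficients $e_h$ of $\alpha$ in the $\gamma_h$ begin with $1,\ a,\ ab-1,\ a(ab-2)$, and they satisfy $e_{h+4}=(ab-2)e_{h+2}-e_h$. Hence $e_{h+2}>e_h$ for all $h$. We conclude that $k=1$, so $x'$ is the identity and $y=s$.

The weights of the $T$-curves of $Y$ are now $-\alpha,-\beta,-\gamma_2$. By the list at $yv$, the normal weights along the first curve are $-\beta,-\gamma_2$. So $Y$ is nonsingular by Lemma \ref{degone}.
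\end{proof}

\section{Two Examples and Some Problems}\label{last}

Our first example shows that the bound on $\dim T$ is the best possible.

\begin{example}
Let $X$ be the closure of the minimal nilpotent orbit of $G_2$, and let $T$ be the product of a maximal torus and the scalars. Then $\dim X=6$ and $\dim T=3$. The $T$-curves are the six long root lines, so $X$ is rationally smooth by Proposition \ref{brion}. The set $P$ is a hexagon, so there are finitely many $T$-surfaces. But $X^*$ is simply connected and $X$ has embedding dimension $14$, so $X$ is not on the list of Theorem \ref{main}. This singularity occurs in the affine Grassmannian of $G_2$ \cite{mov}.
\end{example}

The second shows that some condition like (Q) is needed.

\begin{example}\label{cusp}
The hypersurface $x_1y_1+\dots+x_sy_s=u^2+v^3$ has an isolated singularity and an action of a torus of dimension $s+1$. Its $T$-curves are the $2s$ axes and a cuspidal curve, so it is rationally smooth. It has odd dimension and a simply connected link, so it is not on the list either. Here (Q) fails for the fixed point sets $x_iy_i=u^2+v^3$.
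\end{example}

We have not classified the singularities of rank three, and so Theorem \ref{km} leaves out the generic singularities whose weights span a space of dimension at most three. It is natural to ask whether there are only finitely many further examples satisfying (Q), up to cyclic quotients. We also do not know whether, without (Q), the only new examples in rank at least four are cyclic quotients of hypersurfaces $x_1y_1+\dots+x_sy_s=g(u,v)$, as in Example \ref{cusp}. Finally, $H_{s,2}$ occurs on Schubert varieties of type $B$, and $H_{1,m}$ occurs in affine type $A_1$. We do not know whether $H_{s,m}$ occurs on any Kac--Moody Schubert variety when $s\geq2$ and $m\geq3$.

\end{document}
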